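\documentclass[12pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Sylvester's Problem on the Boundary and the\\
Zaporozhets--Tarasov Inequality for Volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the expected volumes of the convex hulls of $n$ uniform points
taken inside a convex body and on its boundary. In the plane we find, for
every $n$, the sharp lower and upper bounds for the fraction of area covered
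by the boundary hull. As a consequence, the boundary hull has the larger
expected area for every body and every $n\ge3$. In $\R^3$, where the
Zaporozhets--Tarasov inequality for distances is false, we prove its analogue
for random tetrahedra. In all sufficiently high dimensions the analogue fails,
by a factor $e^{c\sqrt d}$. The positive results rest on an
Alexandrov--Fenchel inequality for random polytopes, valid for arbitrary
compactly supported distributions, any number of points and any dimension.
\end{abstract}

\section{Introduction}
Let $K\subset\R^d$ be a convex body, $d\ge2$. Take independent points
$X_1,X_2,\dots$ uniform in $K$, and independent points $B_1,B_2,\dots$ whose
law is the normalized surface measure $\sigma_K$ of $\partial K$. Writing
$[\,\cdot\,]$ for the convex hull and $|\cdot|$ for the volume of a set in the
appropriate dimension, put
$$
\Delta_n(K)=\frac{\E|[X_1,\dots,X_n]|}{|K|},\qquad
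\theta_n(K)=\frac{\E|[B_1,\dots,B_n]|}{|K|},\qquad n\ge d+1.
$$
Sylvester's problem asks for the extreme values of $\Delta_n$. In the plane,
Blaschke \cite{Blaschke} showed that
\begin{equation}\label{eq:blaschke}
\frac{35}{48\pi^2}\le\Delta_3(K)\le\frac1{12}.
\end{equation}
Dalla and Larman \cite{DL} proved that triangles are maximizers for every $n$.
With Buchta's formula for the triangle \cite{Buchta84}, their theorem reads
\begin{equation}\label{eq:DL}
\Delta_n(K)\le1-\frac2{n+1}\sum_{j=1}^n\frac1j,\qquad K\subset\R^2 .
\end{equation}

Zaporozhets and Tarasov conjectured that boundary points are more spread out
than interior ones, in the sense that $\E|X_1-X_2|\le\E|B_1-B_2|$. Shen
\cite{Shen} proved this for $d=2$ and disproved it for $d\ge3$. The two halves
were obtained independently by Kukushkin \cite{Kukushkin} and Lotnikov
\cite{Lotnikov}, respectively. The corresponding question for Sylvester's
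functional is whether
\begin{equation}\label{eq:question}
\Delta_n(K)\le\theta_n(K).
\end{equation}
Tokmachev \cite{Tok26} approached \eqref{eq:question} through the convex order,
for planar bodies and for certain circumscribed polytopes. That method requires
$\E X_1=\E B_1$. He also showed that the disk maximizes $\E|[B_1,B_2,B_3]|$ at
fixed perimeter \cite{Tok23}.

Our first result solves Sylvester's problem for boundary points in the plane.

\begin{thm}\label{thm:plane}
For every convex body $K\subset\R^2$ and every $n\ge3$,
$$
1-\frac{4(1-2^{-n})}{n+1}<\theta_n(K)\le
1-\frac{3^{n+1}-2^{n+2}+1}{3^{n-2}(n+1)(n+2)} .
$$
Equilateral triangles attain the upper bound, and thin rectangles approach the
lower one. In particular, $\frac18<\theta_3(K)\le\frac16$.
\end{thm}

The lower bound equals $1-\frac2{n+1}\sum_{j=1}^n2^{1-j}$. Termwise comparison
with \eqref{eq:DL} answers \eqref{eq:question} in the plane, even for two
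different bodies.

\begin{cor}\label{cor:plane}
For all convex bodies $K,L\subset\R^2$ and all $n\ge3$, one has
$\Delta_n(K)<\theta_n(L)$.
\end{cor}

In dimension three, volumes behave differently from distances.

\begin{thm}\label{thm:space}
For all convex bodies $K,L\subset\R^3$,
$$
\Delta_4(K)<\frac1{47}<\theta_4(L),\qquad
\Delta_5(K)<\frac5{94}<\theta_5(L).
$$
\end{thm}

Some restriction on the dimension is necessary.

\begin{thm}\label{thm:high}
There is $c>0$ such that for every sufficiently large $d$ some convex polytope
$K\subset\R^d$ satisfies $\theta_{d+1}(K)\le e^{-c\sqrt d}\Delta_{d+1}(K)$.
\end{thm}

We do not determine the first dimension in which \eqref{eq:question} fails, and
the case $d=3$, $n\ge6$ is left open.

The proof in \cite{Shen} passes to one-dimensional projections, which determine
mean distances by a linear formula. For volumes we decompose the boundary
measure instead. For compactly supported probability measures on $\R^d$, write
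$$
M(\mu_1,\dots,\mu_n)=\int|[x_1,\dots,x_n]|\,d\mu_1(x_1)\cdots d\mu_n(x_n),
\qquad M_n(\mu)=M(\mu,\dots,\mu).
$$

\begin{thm}\label{thm:AF}
For all $d\ge2$ and $n\ge d+1$,
\begin{equation}\label{eq:AF}
M(\mu_1,\mu_2,\mu_3,\dots,\mu_n)^2\ge
M(\mu_1,\mu_1,\mu_3,\dots,\mu_n)\,M(\mu_2,\mu_2,\mu_3,\dots,\mu_n).
\end{equation}
Moreover, $\mu\mapsto M_n(\mu)^{1/n}$ is concave.
\end{thm}

For $n=d+1$ this follows from the classical Alexandrov--Fenchel inequality,
since expected absolute determinants are mixed volumes of zonoids; see Vitale
\cite{Vitale}. The point of Theorem~\ref{thm:AF} is that the hull need not be a
simplex.

\medskip
\noindent\textbf{Plan.}
Section~\ref{sec:mix} proves Theorem~\ref{thm:AF}. It reduces lower bounds for
$\theta_n$ to measures obtained by choosing a random chord of fixed direction
and then one of its endpoints. For these measures the expected area is a linear
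functional of the chord length (Section~\ref{sec:plane}), and in $\R^3$ a second
use of \eqref{eq:AF} brings us back to Blaschke's inequality
(Section~\ref{sec:space}). The upper bound for $\theta_n$ comes from deforming
the polygon of velocities of $\partial K$, and the upper bound for $\Delta_4$
from the concavity of section functions. Section~\ref{sec:high} contains the
counterexample.

\section{The mixture theorem}\label{sec:mix}

Let $V$ denote mixed volume, normalized by $V(C,\dots,C)=|C|$.

\begin{lem}\label{lem:cap}
For every nonempty polytope $C\subset\R^d$ and all $x,y\in\R^d$,
$$
|[C,x,y]|=V([C,x],[C,y],C,\dots,C).
$$
\end{lem}

General criteria for such equalities of mixed volumes are due to Bihan and
Soprunov \cite{BS}. This case has a short direct proof.

\begin{proof}
For polytopes $P\subset Q$ and $R_3,\dots,R_d$ we claim that
\begin{equation}\label{eq:drop}
V([P,x],[Q,x],R_3,\dots,R_d)=V([P,x],Q,R_3,\dots,R_d).
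\end{equation}
By \cite[Sec.~5.1]{Schneider}, the difference of the two sides is the finite sum
$$
\frac1d\sum_{u\in S^{d-1}}\bigl(h_{[Q,x]}(u)-h_Q(u)\bigr)\,
v([P,x]^u,R_3^u,\dots,R_d^u).
$$
Here $h$ is the support function, $R^u$ is the face of $R$ with outer normal
$u$, and $v$ is the $(d-1)$-dimensional mixed volume. If the first factor is
nonzero, then $\langle x,u\rangle>h_Q(u)\ge h_P(u)$. In that case $[P,x]^u$ is a
point and the second factor vanishes. This proves \eqref{eq:drop}.

Start from $d$ copies of $[C,x,y]$. Using \eqref{eq:drop} with $P=Q=[C,y]$,
delete $x$ from all but the first. This gives
$$
|[C,x,y]|=V([C,x,y],[C,y],\dots,[C,y]).
$$
Now keep the second argument, and use \eqref{eq:drop} with $P=C$ to delete $y$
from all the others.
\end{proof}

We use the following facts from the theory of Lorentzian polynomials of
Br\"and\'en and Huh \cite[Theorems~2.25, 2.30 and Proposition~4.5]{BH}. Let $F$
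be a homogeneous polynomial of degree $n\ge2$ on $\R^N$ with nonnegative
coefficients. Assume that:
\begin{enumerate}
\item[(a)] if monomials $w^\alpha,w^\beta$ occur in $F$ and $\alpha_i>\beta_i$,
then $w^{\alpha-e_i+e_j}$ occurs in $F$ for some $j$ with $\alpha_j<\beta_j$;
\item[(b)] every partial derivative of $F$ of order $n-2$ is a quadratic form
with at most one positive eigenvalue.
\end{enumerate}
Then $F^{1/n}$ is concave on $\R^N_+$, and the symmetric $n$-linear form
$\widetilde F$ of $F$ satisfies
$\widetilde F(v_1,v_2,v_3,\dots)^2\ge
\widetilde F(v_1,v_1,v_3,\dots)\widetilde F(v_2,v_2,v_3,\dots)$
for $v_1,\dots,v_n\in\R_+^N$.

\begin{proof}[Proof of Theorem~\ref{thm:AF}]
The functional $M$ is weakly continuous on measures supported in a fixed ball.
We may therefore assume that all measures involved are carried by a finite set
$x_1,\dots,x_N$ in general position, with $N\ge d+1$. Then $M$ is the $n$-linear
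form of
$$
F(w)=\sum_{i_1,\dots,i_n=1}^N|[x_{i_1},\dots,x_{i_n}]|\,w_{i_1}\cdots w_{i_n}.
$$

A monomial of degree $n$ occurs in $F$ exactly when it involves at least $d+1$
variables. Take $\alpha,\beta,i$ as in (a). If $w^{\alpha-e_i}$ still involves
at least $d+1$ variables, any $j$ with $\alpha_j<\beta_j$ will do. Otherwise
$\alpha_i=1$, $\beta_i=0$, and $w^{\alpha-e_i}$ involves exactly $d$ variables.
Then some $j$ has $\beta_j>0=\alpha_j$, and this $j$ works.

For (b), put $C=[x_{i_3},\dots,x_{i_n}]$. By Lemma~\ref{lem:cap},
$$
\partial_{i_3}\cdots\partial_{i_n}F(w)
=\frac{n!}2\sum_{i,j}V([C,x_i],[C,x_j],C,\dots,C)\,w_iw_j .
$$
By the Alexandrov--Fenchel inequality, a matrix of mixed volumes of this form
has at most one positive eigenvalue; see \cite[Theorem~4.1]{BH}.
\end{proof}

\begin{defi}
Fix a unit vector $u$, let $D=D_u$ be the projection of $K$ onto $u^\perp$, and
write
$$
K=\{x+yu:\ x\in D,\ g(x)\le y\le f(x)\},\qquad W=f-g .
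$$
For $x$ uniform in $D$, let $\nu_u^+$ and $\nu_u^-$ be the laws of $x+f(x)u$ and
$x+g(x)u$. The \emph{shadow measure} of $K$ in direction $u$ is
$\nu_u=(\nu_u^++\nu_u^-)/2$.
\end{defi}

The endpoint mixture in \cite[Sec.~2]{Shen} is a marginal of a planar shadow
measure.

\begin{cor}\label{cor:shadow}
Let $m$ be the probability measure on $S^{d-1}$ with density proportional to
$|D_u|$. Then
\begin{equation}\label{eq:jensen}
\theta_n(K)^{1/n}\ge\int\left(\frac{M_n(\nu_u)}{|K|}\right)^{1/n}dm(u).
\end{equation}
If $A_\varepsilon(x+yu)=x+\varepsilon yu$ for $x\in u^\perp$, then
$\theta_n(A_\varepsilon K)\to M_n(\nu_u)/|K|$ as $\varepsilon\downarrow0$.
\end{cor}

\begin{proof}
Let $N$ be the outer unit normal. The density of $\nu_u$ with respect to surface
measure is $|\langle N,u\rangle|/(2|D_u|)$. As in Cauchy's projection formula,
integration over $u$ gives $\sigma_K=\int\nu_u\,dm(u)$. The map $u\mapsto\nu_u$
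is continuous in total variation, so \eqref{eq:jensen} follows by applying
Theorem~\ref{thm:AF} to Riemann sums.

The pullback of $\sigma_{A_\varepsilon K}$ to $\partial K$ has density
proportional to
$(\varepsilon^2+(1-\varepsilon^2)\langle N,u\rangle^2)^{1/2}$, so it converges
to $\nu_u$. Since linear maps preserve ratios of volumes, the second claim
follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:plane}}\label{sec:plane}

Denote the two bounds in the theorem by $b_n$ and $t_n$. Let $T$ have density
$(n-1)(1-t)^{n-2}$ on $[0,1]$. Among $n$ independent uniform points of $\R/\Z$,
this is the law of the gap following a given one. For a bounded measurable map
$\gamma:\R/\Z\to\R^2$ put
\begin{equation}\label{eq:shoelace}
A_n(\gamma)=\frac n2\,\E\int_0^1\det(\gamma(s),\gamma(s+T))\,ds .
\end{equation}
Suppose that $\gamma$ goes once counterclockwise around $\partial K$, possibly
with jumps. By the shoelace formula, $A_n(\gamma)=M_n(\mu)$, where $\mu$ is the
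image of Lebesgue measure under $\gamma$.

\begin{proof}[Proof of the lower bound]
Fix $u$. After an affine change of coordinates, $u$ is vertical and $D=[0,1]$.
For $|s|\le1/2$ put $x(s)=2|s|$, and extend $x$ periodically. The measure
$\nu_u$ is parametrized by $\gamma=(x,y)$, where $y(s)=g(x(s))$ for $0<s<1/2$
and $y(s)=f(x(s))$ for $-1/2<s<0$. Since $x$ is even, \eqref{eq:shoelace} becomes
$$
M_n(\nu_u)=\frac n2\int_0^{1/2}W(2s)\,\E\bigl(x(s+T)-x(s-T)\bigr)\,ds .
$$
For $s,t\in[0,1/2]$ we have
$$
x(s+t)-x(s-t)=4\min\{s,\tfrac12-s,t,\tfrac12-t\},
$$
and the left side changes sign when $t$ is replaced by $t+1/2$. Hence
$M_n(\nu_u)=\int_0^1W\omega$, where
$$
\omega(z)=n(n-1)\int_0^{1/2}
\min\Bigl\{\frac z2,\frac{1-z}2,t,\frac12-t\Bigr\}
\Bigl((1-t)^{n-2}-(\tfrac12-t)^{n-2}\Bigr)dt .
$$
The integral of the minimum over $z\in[0,1]$ is $t(1-2t)$. Evaluating the
remaining beta integrals gives
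$$
\int_0^1\omega=1-\frac4{n+1}+\frac{(n+3)2^{-n}}{n+1}-\frac{(n-1)2^{-n}}{n+1}=b_n.
$$

The function $\omega$ is symmetric about $1/2$ and, as $n\ge3$, strictly
increasing on $[0,1/2]$. By concavity, $W(z)+W(1-z)$ is nondecreasing there.
Chebyshev's integral inequality yields
$$
M_n(\nu_u)\ge\int_0^1W\int_0^1\omega=b_n|K|,
$$
with equality exactly when $W(z)+W(1-z)$ is constant. Outside a countable set of
directions we have $W(0)=W(1)=0$, and the inequality is strict. So
\eqref{eq:jensen} gives $\theta_n(K)>b_n$. Equality holds for a square with a
side parallel to $u$, so thin rectangles approach $b_n$ by
Corollary~\ref{cor:shadow}.
\end{proof}

For the upper bound we begin with triangles.

\begin{lem}\label{lem:triangle}
Let $\mu$ be a mixture of the uniform distributions on the three sides of a
triangle of area $1$. Then $M_n(\mu)\le t_n$, with equality for equal weights.
\end{lem}

\begin{proof}
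Area-preserving affine maps permute the sides arbitrarily. Thus $M_n(\mu)^{1/n}$
is a symmetric function of the weights, and it is concave by
Theorem~\ref{thm:AF}. Its maximum is attained at equal weights.

In that case parametrize the boundary by $\R/3\Z$, spending unit time on each
side. Let $c(\tau)$ be the area between the arc $[s,s+\tau]$ and its chord,
averaged over $s$. If the arc contains exactly one vertex, reached after time
$a$, this area is $a(\tau-a)$. Integrating, and passing to the complementary arc
when there are two vertices, we get $c(\tau)=\tau^3/6$ on $[0,1]$ and
$c(\tau)=\tau^3/6-(\tau-1)^3/2$ on $[1,2]$. Since $c(3-\tau)=1-c(\tau)$,
$$
c(\tau)=\tfrac16\bigl(\tau^3-3(\tau-1)_+^3+3(\tau-2)_+^3\bigr),
\qquad 0\le\tau\le3.
$$
Now $M_n(\mu)=1-n\,\E c(3T)$ and
$\E(T-a)_+^3=6(1-a)^{n+2}/(n(n+1)(n+2))$. Substitution gives $t_n$.
\end{proof}

\begin{proof}[Proof of the upper bound]
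We apply Mahler's vertex-sliding argument \cite{Mahler} to the velocities of the
boundary curve. Divide $\R/\Z$ into consecutive intervals $I_1,\dots,I_N$ of
lengths $w_i>0$. Given $v_1,\dots,v_N\in\R^2$, let $\gamma$ be the closed curve
with $\gamma(0)=0$ and $\gamma'=v_i-\sum_jw_jv_j$ on $I_i$. Put
$$
Q(v_1,\dots,v_N)=\frac{t_n}2\int_0^1\det(\gamma,\gamma')\,ds-A_n(\gamma).
$$
This is a linear combination of the determinants $\det(v_i,v_j)$, so it is
affine in each $v_i$.

We claim that $Q\ge0$ whenever the $v_i$ are distinct, not all collinear, and
lie in counterclockwise order on the boundary of their convex hull. If $N=3$,
then $\sum w_jv_j$ is interior to $[v_1,v_2,v_3]$. Thus $\gamma$ runs
counterclockwise around a triangle, with constant speed on each side, and
Lemma~\ref{lem:triangle} applies. For $N\ge4$ we use induction, with cyclic
indices.

Suppose that $v_i\in[v_{i-1},v_{i+1}]$ for some $i$. As $Q$ is affine in $v_i$,
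we can move $v_i$ to one of these two points without increasing $Q$. Two
intervals then merge, and the induction hypothesis applies.

Otherwise all the $v_i$ are vertices. The line through $v_i$ parallel to
$v_{i-1}v_{i+1}$ meets the lines $v_{i-2}v_{i-1}$ and $v_{i+1}v_{i+2}$ at points
on opposite sides of $v_i$. Move $v_i$ to one of these points without increasing
$Q$. The polygon stays convex and now has three consecutive collinear points,
which is the preceding case. The claim follows.

If $K$ is a polygon and $\gamma$ parametrizes $\partial K$ with constant speed,
the velocities lie in counterclockwise order on a circle. The claim then says
that $M_n(\sigma_K)\le t_n|K|$. The general case follows by approximation,
because $\sigma_K$ is weakly continuous in $K$ for the Hausdorff metric.
Equality for equilateral triangles is part of Lemma~\ref{lem:triangle}.
\end{proof}

\section{Proof of Theorem~\ref{thm:space}}\label{sec:space}

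For five points of $\R^3$, the volumes of the five tetrahedra they span add up
to twice the volume of their hull. Hence $\Delta_5=\frac52\Delta_4$ and
$\theta_5=\frac52\theta_4$, an identity of Buchta \cite{Buchta86}. It suffices to
treat $n=4$.

\begin{prop}\label{prop:lower3}
For every convex body $K\subset\R^3$,
$\ \theta_4(K)\ge\dfrac{245}{1152\pi^2}>\dfrac1{47}$.
\end{prop}

\begin{proof}
Fix $u$, and let $m_j$ be the value of $M$ at $j$ copies of $\nu_u^+$ and $4-j$
copies of $\nu_u^-$. Let $x_1,\dots,x_4$ be independent and uniform in $D$. Take
their affine dependence $\sum\lambda_ix_i=0$, $\sum\lambda_i=0$, normalized so
that $|\lambda_i|$ is the area of the triangle omitting $x_i$. With
$S=\sum\lambda_if(x_i)$, expansion of the determinant gives
$$
3m_3=\E|\lambda_4W(x_4)-S|\ge
\E\bigl(|\lambda_4|W(x_4)\bigr)-\E(S\sgn\lambda_4).
$$
By symmetry the last expectation equals $\frac14\E(S\sum_i\sgn\lambda_i)$. If
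the $x_i$ are in convex position, the sum of signs is zero. Otherwise choose the
overall sign so that the inner point has a positive coefficient. Then the sum is
$-2$, while $S\ge0$ because $f$ is concave. So this expectation is nonpositive.

Since $|\lambda_4|$ is independent of $x_4$, we obtain
$m_3\ge\frac13\Delta_3(D)|K|$. The same bound holds for $m_1$, and then also for
$m_2$, because $m_2^2\ge m_1m_3$ by \eqref{eq:AF}. Therefore
$$
M_4(\nu_u)\ge\frac{4m_1+6m_2+4m_3}{16}\ge\frac7{24}\Delta_3(D)|K| .
$$
It remains to apply \eqref{eq:blaschke} and \eqref{eq:jensen}.
\end{proof}

For the interior bound we need a common setup in dimensions $d\in\{2,3\}$. For a
convex body $L$ of any dimension, let $\alpha_k(L)$ be the $k$th moment of the
volume of a full-dimensional uniform random simplex in $L$, divided by $|L|^k$.
For a segment, $(\alpha_1,\alpha_2,\alpha_3)=(\frac13,\frac16,\frac1{10})$.

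Let $|K|=1$. For a unit vector $u$, consider the sections and cap volumes
$$
L=K\cap\{\langle x,u\rangle=t\},\qquad p=|L|,\qquad
s=|K\cap\{\langle x,u\rangle\le t\}|,
$$
and put
$$
R_k=\frac1{k!}\int_K(t-\langle x,u\rangle)_+^k\,dx,\qquad k=1,2 .
$$
We regard these as functions of $s\in(0,1)$. Primes denote derivatives in $s$,
and integrals without limits are over $0<s<1$. Since $ds=p\,dt$, we have
$R_1'=s/p$ and $R_2'=R_1/p$.

Now let $(u,s)$ describe the hyperplane through $X_1,\dots,X_d$, with a random
orientation. By the affine Blaschke--Petkantschin formula
\cite[Theorem~7.2.7]{SW}, the density of $(u,s)$ is proportional to
$\alpha_1(L)p^d$. Given $(u,s)$, the points have density on $L^d$ proportional to
the $(d-1)$-volume of their hull. The law of $(u,s)$ is invariant under
$(u,s)\mapsto(-u,1-s)$. Computing volume from base and height, we get
\begin{equation}\label{eq:BP}
\alpha_k(K)=\frac{2\,k!}{d^k}\,
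\E\left(\frac{\alpha_{k+1}(L)}{\alpha_1(L)}\,p^kR_k\right),\qquad k=1,2 .
\end{equation}

We also need an identity of Efron's type \cite{Efron}. The points $X_{d+1}$ and
$X_{d+2}$ lie on opposite sides of the hyperplane exactly when they have
coefficients of equal sign in the affine dependence of $X_1,\dots,X_{d+2}$. The
signs split into groups of sizes $1$ and $d+1$ with probability
$(d+2)\alpha_1(K)$, and into groups of sizes $2$ and $d$ otherwise. Counting
pairs gives
\begin{equation}\label{eq:efron}
\E s(1-s)=\frac16+\frac{\alpha_1(K)}3\quad(d=2),\qquad
\E s(1-s)=\frac15+\frac{\alpha_1(K)}2\quad(d=3).
\end{equation}

Finally, fix $u$ and put $\psi=p^{d/(d-1)}$. Then
$\psi'=d\,\partial_t(p^{1/(d-1)})$, so $\psi$ is concave in $s$ by Brunn's
theorem. Define the nonnegative functions
$$
\eta=1-\frac{s\psi'}\psi,\qquad
G(s)=\int_0^s\frac{r\,\eta(r)}{p(r)}\,dr,\qquad
\Omega_j(s)=\int_s^1p(r)^j\,dr .
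$$
Differentiating $s^2/p$, which tends to zero at $s=0$, shows that
\begin{equation}\label{eq:R1}
R_1=\frac d{d+1}\,\frac{s^2}p-\frac{d-1}{d+1}\,G .
\end{equation}
Concavity gives $\psi(r)\ge\psi(s)(1-r)/(1-s)$ for $r\ge s$, whence
\begin{equation}\label{eq:Omega}
\Omega_3\ge\tfrac25(1-s)p^3\quad(d=2),\qquad
\Omega_4\ge\tfrac3{11}(1-s)p^4\quad(d=3).
\end{equation}

\begin{lem}\label{lem:moments}
Every planar convex body satisfies
$\alpha_2\le\frac1{140}+\frac{17}{210}\alpha_1$.
\end{lem}

\begin{proof}
Here $\psi=p^2$. We first show that
\begin{equation}\label{eq:aux}
\Omega_4\ge\tfrac56\,p\,\Omega_3,\qquad
\int_s^1\Omega_3(r)\,dr\ge\tfrac27(1-s)\Omega_3(s).
\end{equation}
Let $h=\sup_{(s,1)}\psi$, and let $\ell(\tau)$ be the length of
$\{r\in(s,1):\psi(r)>\tau\}$. This function is concave and nonnegative on
$[0,h)$, so $\ell(\tau)/(h-\tau)$ is nondecreasing. We have
$$
\Omega_4-\tfrac56\sqrt h\,\Omega_3
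=\int_0^h\bigl(2\tau-\tfrac54\sqrt{h\tau}\bigr)\ell(\tau)\,d\tau .
$$
The bracket changes sign once, from minus to plus, and its integral against
$h-\tau$ is zero. So the right side is nonnegative, and $\sqrt h\ge p$ gives the
first inequality. By \eqref{eq:Omega}, $\Omega_3/(1-s)^{5/2}$ is nondecreasing,
which gives the second.

From \eqref{eq:R1} and $(s^3/p^2)'=(2+\eta)s^2/p^2$ we obtain
$$
\Bigl(R_2-\frac{s^3}{3p^2}\Bigr)'=-\frac{sG'+G}{3p}.
$$
Tonelli's theorem and \eqref{eq:aux} now give
\begin{align*}
\int p^3R_1&=\frac23\int s^2\psi-\frac13\int G'\Omega_3,\\
\int p^4R_2&=\frac13\int s^3\psi-\frac13\int(sG'+G)\frac{\Omega_4}p
\le\frac13\int s^3\psi-\frac5{126}\int(2+5s)G'\Omega_3 .
\end{align*}
By \eqref{eq:Omega} and integration by parts,
$$
\int sG'\Omega_3\ge\frac25\int s^2(1-s)(\psi-s\psi')
=\frac25\int(4s^2-5s^3)\psi .
$$
Combining the last three relations yields
$$
\int\Bigl(p^2R_2-\frac5{21}\,pR_1\Bigr)p^2\le\int\frac{46s^3-30s^2}{63}\,p^2 .
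$$
Integrate over $u$, recalling that the density of $(u,s)$ is proportional to
$p^2$. By \eqref{eq:BP}, $\E pR_1=2\alpha_1$ and
$\E p^2R_2=\frac{10}3\alpha_2$. By \eqref{eq:efron} and the symmetry of $s$,
$\E s^2=\frac13-\frac13\alpha_1$ and $\E s^3=\frac14-\frac12\alpha_1$. Thus
$210\alpha_2-30\alpha_1\le\frac32-13\alpha_1$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:space}]
In view of Proposition~\ref{prop:lower3}, it remains to bound
$\Delta_4(K)=\alpha_1(K)$ for $d=3$. Now $\psi^2=p^3$. By \eqref{eq:R1},
\eqref{eq:Omega} and integration by parts,
$$
\int p^4R_1=\frac34\int s^2p^3-\frac12\int G'\Omega_4
\le\frac34\int s^2p^3-\frac3{22}\int s(1-s)\eta\psi^2
=\int\frac{12s^2-3s}{11}\,p^3 .
$$
Let $J(u,s)$ be the average of the values of $pR_1$ at $(u,s)$ and $(-u,1-s)$,
and put $q(s)=(9-24s(1-s))/22>0$. Symmetrizing the last inequality, and also the
pointwise bound $pR_1\le\frac34s^2$ from \eqref{eq:R1}, we get
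\begin{equation}\label{eq:J}
\int Jp^3\le\int qp^3,\qquad J\le\tfrac38\bigl(1-2s(1-s)\bigr)\le2q .
\end{equation}

Put $\kappa=35/(48\pi^2)$ and
$\rho=\frac{17}{210}+\frac1{140\kappa}=0.17763\ldots$, so that
$\frac{17}{105}<\rho<\frac8{45}$. For every section $L$,
Lemma~\ref{lem:moments} and \eqref{eq:blaschke} give
$$
\alpha_2(L)\le\rho\kappa+\frac\rho2\bigl(\alpha_1(L)-\kappa\bigr),
\qquad\alpha_1(L)-\kappa\ge0 .
$$
Multiply by $Jp^3$ and integrate. Apply the integral bound in \eqref{eq:J} to the
first summand and the pointwise bound to the second. The result is
$$
\int\alpha_2(L)Jp^3\le\rho\int\alpha_1(L)\,q\,p^3 .
$$
After integration over $u$, formulas \eqref{eq:BP} and \eqref{eq:efron} give
$$
\Delta_4(K)\le\frac{2\rho}3\,\E q(s)
=\frac\rho{33}\Bigl(\frac{21}5-12\Delta_4(K)\Bigr).
$$
Hence $\Delta_4(K)\le7\rho/(55+20\rho)<56/2635<1/47$.
\end{proof}

\section{A flat-body counterexample}\label{sec:high}

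By Corollary~\ref{cor:shadow}, it is enough to compare the uniform measure with
one shadow measure. Their projections onto $D$ differ by the weight $W$. We
arrange for this weight to enlarge about $d/2$ planar covariance determinants,
each by a relative amount of order $d^{-1/2}$.

\begin{lem}\label{lem:cov}
Put $a_d=\sqrt{(d+1)/d!}$. Every compactly supported probability measure $\mu$
on $\R^d$ satisfies $M_{d+1}(\mu)\le a_d\sqrt{\det\Cov\mu}$. If $\mu$ is uniform
on a convex body, then
$$
M_{d+1}(\mu)\ge e^{-C\log^2d}\,a_d\sqrt{\det\Cov\mu}
$$
with an absolute constant $C$.
\end{lem}

\begin{proof}
Let $X$ have law $\mu$, and let $Y_1,\dots,Y_{d+1}$ be independent copies of
$Y=(1,X)$. The random simplex has volume $|\det(Y_1,\dots,Y_{d+1})|/d!$, and
$$
\E\det(Y_1,\dots,Y_{d+1})^2=(d+1)!\det\Cov\mu .
$$
The first claim follows by Cauchy--Schwarz.

For the second we may assume that $\E X=0$ and $\Cov\mu=I$. If $P$ is an
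orthogonal projection of rank $j$ in $\R^{d+1}$, then $\E|PY|^2=j$. Klartag
\cite{Klartag} proved that an isotropic log-concave measure on $\R^d$ has
Poincar\'e constant at most $\Lambda=C_0\log d$. Since $|PY|$ is a $1$-Lipschitz
function of $X$, we get $(\E|PY|)^2\ge j-\Lambda$. Also $\E|PY|\ge c_0\sqrt j$
for an absolute $c_0\in(0,1)$, by Borell's comparison of moments of seminorms of
log-concave vectors \cite[Sec.~2.4]{BGVV}.

The absolute determinant is the product of the distances from each $Y_i$ to the
span of its predecessors. Conditioning successively gives
$$
\frac{\E|\det(Y_1,\dots,Y_{d+1})|}{\sqrt{(d+1)!}}\ge
c_0^{2\Lambda}\prod_{2\Lambda<j\le d+1}\Bigl(1-\frac\Lambda j\Bigr)^{1/2}
\ge e^{-C\log^2d},
$$
as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
For $0\le t\le1/2$ put $a=1-2t$, $b=2-t$, and consider the trapezoid
$$
Q_t=\{(\xi,\zeta)\in\R_+^2:\ a\le\xi+\zeta\le b\},\qquad
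|Q_t|=\tfrac32(1-t^2).
$$
Let $\Sigma(t)$ be the covariance matrix of a uniform point of $Q_t$. The sum
$r=\xi+\zeta$ has density proportional to $r$ on $[a,b]$. Given $r$, the variable
$(\xi-\zeta)/2$ is uniform on $[-r/2,r/2]$. Hence
$$
\det\Sigma(t)=\frac{\Var r\cdot\E r^2}{12}
=\frac{(b-a)^2(a^2+b^2)(a^2+4ab+b^2)}{432(a+b)^2},
$$
and the logarithmic derivative at $t=0$ is
$2-\frac85-\frac{28}{13}+2=\frac{16}{65}$.

For $d=2k+2$ define the convex polytope
$$
K=\{(t,x_1,\dots,x_k,y):\ 0\le t\le\tfrac12,\ x_1,\dots,x_k\in Q_t,\
0\le y\le t\}.
$$
Let $\mu$ be uniform on $K$, and let $\nu$ be the shadow measure in the direction
of $y$. Under both measures, given $t$, the variables $x_1,\dots,x_k,y$ are
independent and each $x_i$ is uniform in $Q_t$. The density of $t$ is
proportional to $t(1-t^2)^k$ under $\mu$ and to $(1-t^2)^k$ under $\nu$.
Rescaling $t$ by $\sqrt k$ and using dominated convergence, we find
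$$
\sqrt k\,\E_\mu t\to\frac{\sqrt\pi}2,\qquad
\sqrt k\,\E_\nu t\to\frac1{\sqrt\pi}.
$$
In both cases $\E t^2$ and $\Var t$ are of order $1/k$.

The Schur complement of $\Var_\mu t$ in $\Cov\mu$ dominates the mean conditional
covariance of the other coordinates given $t$. Consequently,
$$
\det\Cov\mu\ge\Var_\mu t\cdot\frac{\E_\mu t^2}{12}\cdot
\bigl(\det\E_\mu\Sigma(t)\bigr)^k .
$$
Fischer's determinant inequality gives
$\det\Cov\nu\le(\det\Cov_\nu x_1)^k$. Moreover,
$\Cov_\nu x_1=\E_\nu\Sigma(t)+O(1/k)$, because the centroid of $Q_t$ is smooth in
$t$. For either measure, Taylor's formula yields
$$
\log\det\E\Sigma(t)=\log\det\Sigma(0)+\tfrac{16}{65}\E t+O(1/k).
$$
It follows that
$$
\log\frac{\det\Cov\mu}{\det\Cov\nu}\ge
\left(\frac{16}{65}\cdot\frac{\pi-2}{2\sqrt\pi}+o(1)\right)\sqrt k .
$$
For $d=2k+3$ use $[0,1]\times K$, which has the same ratio of determinants. By
Lemma~\ref{lem:cov}, there is $c>0$ such that
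$M_{d+1}(\nu)<e^{-c\sqrt d}M_{d+1}(\mu)$ for all large $d$. By
Corollary~\ref{cor:shadow}, a sufficiently strong contraction in the direction of
$y$ produces the required polytope.
\end{proof}

\end{document}
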